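\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\p}{{\bf p}}
\newcommand{\e}{{\bf e}}
\newcommand{\T}{{\cal T}}

\title{Quantum radiation of a uniformly accelerated electron wavepacket to all orders in the worldline deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We calculate the time-resolved power radiated by a spinless electron wavepacket in a uniform electric field. The result is of first order in the fine-structure constant, is exact in the field strength and in the shape of the wavepacket, and contains no cutoff. We prove that the secular growth found by Lin and Hu disappears on resummation, as they conjectured from a classical model. Off the axis of acceleration the power is bounded for all times, and for smooth wavepackets it decays exponentially in proper time with an explicit coefficient. Recoil does not remove the singularity near the axis, whereas a finite duration of acceleration does. In the forward blind spot of the Larmor radiation we obtain the flux in closed form. It is proportional to the transverse kinetic energy minus the Unruh temperature, and is negative for sufficiently wide wavepackets.
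\end{abstract}

\section{Introduction}

Proposals to detect the Unruh effect \cite{Unr76} in the radiation of accelerated electrons \cite{CT99,SSH06} look for small corrections to the Larmor formula. At that accuracy the size and spreading of the electron's wavepacket matter as much as the vacuum fluctuations of the electromagnetic (EM) field. Lin and Hu \cite{LH24,LH26} have developed an effective theory that describes both, by expanding the action about a classical worldline and quantizing the deviations.

In ref.~\cite{LH26} they obtained the angular power of a uniformly accelerated wavepacket to second order in the deviations. It grows like $e^{2\alpha\tau}$, where $\tau$ is the proper time and $c\alpha$ the proper acceleration. In the field of a transmission electron microscope (TEM) the expansion fails after about 45 ns. A classical ensemble of charges shows the same growth and can be resummed. This led them to expect that the full quantum result is finite and fades at late times, apart from divergences on the axis which a finite duration of acceleration would cure.

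In this paper we establish these expectations in scalar quantum electrodynamics (QED), at first order in the fine-structure constant and with no expansion in the deviations. The whole dependence on time and on the state enters through one overlap of wavefunctions, which is bounded because it is a matrix element of a unitary operator. Our main results are the exact power (\ref{master}), the uniform bound (\ref{bound}), the asymptotic law (\ref{uniform}) and the blind-spot flux (\ref{forward}). They include photon recoil and stimulated pair creation, and are not restricted to fields below the Schwinger limit.

Time-integrated spectra in a uniform field are well known, both classically \cite{NR69} and in QED \cite{Ni71,He22}, where the one-photon amplitude is a confluent hypergeometric function. Corrections of order $\hbar$ to the emitted energy were studied in refs.~\cite{HW09,YN11}. The time-resolved quantum flux of a uniformly accelerated charge was calculated in refs.~\cite{IYZ11,OYZ16,LH26}, always to low order in the deviations. Phase-space descriptions of emission by wavepackets appear in refs.~\cite{Pe08,Ka25}. Nguyen \cite{Ng26} has recently expressed the local flux at null infinity through scattering amplitudes, and has shown for two-particle scattering that collinear photon pairs can make it negative. We use the same observable. Our additional tasks are to find the photon-pair term exactly in the external field and to control the frequency integrals.

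Section~\ref{SecPower} gives the photon correlators. We derive the resummed power and its late-time behavior in section~\ref{SecResum}, treat the blind spots in section~\ref{SecBlind}, and summarize in section~\ref{SecSum}. The estimates we need are proved in appendix~\ref{ApxBounds}. Appendix~\ref{ApxWeak} contains the weak-field expansion and a check against ref.~\cite{LH26}.

\section{Radiated power without expanding in the deviations}
\label{SecPower}

We use the signature $(-+++)$ and set $\hbar=c=\mu_0=m=1$ unless these constants are displayed. Then $\alpha=q{\cal E}>0$ is both the proper acceleration and the electric field in Schwinger units. The electron is a quantum of a complex scalar field with action
\begin{equation}
S=\int d^4x\Big[-\big|(\partial_\mu-iq\bar A_\mu-iqA_\mu)\phi\big|^2-|\phi|^2-\tfrac14F_{\mu\nu}F^{\mu\nu}\Big].
\end{equation}
The prescribed potential $\bar A_\mu$ describes the field ${\cal E}$ along $x^1$ and is treated exactly. The quantum field $A_\mu$, with field strength $F_{\mu\nu}$, couples through $A_\mu j^\mu-q^2A^2|\phi|^2$. Here $j^\mu=q\phi^\dagger\pi^\mu\phi+{\rm h.c.}$ and $\pi_\mu=-i\partial_\mu-q\bar A_\mu$.

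As in ref.~\cite{LH26}, the observers lie far out on the future light cone of the reference event $\bar z^\mu(\tau)=\alpha^{-1}(\sinh\alpha\tau,\cosh\alpha\tau,0,0)$. They move with four-velocity $\bar u=d\bar z/d\tau$ and are located in the direction
\begin{equation}
\bar n^\mu=(\cos\theta\sinh\alpha\tau,\ \cos\theta\cosh\alpha\tau,\ \e\sin\theta),\qquad \e=(\cos\varphi,\sin\varphi).
\end{equation}
They measure $dP/d\Omega=-\lim_{r\to\infty}r^2\bar u^\mu\langle T_{\mu\nu}\rangle_{ren}\bar n^\nu$.

Let $a_\lambda(\omega)$ annihilate an outgoing photon of momentum $K=\omega(\bar u+\bar n)$ and real polarization $\epsilon_\lambda$, with $[a,a^\dagger]=(2\pi)^32\omega\,\delta^3({\bf K}-{\bf K}')$. The far field is $rA_\lambda=-\frac{i}{8\pi^2}\int_0^\infty d\omega\,a_\lambda e^{-i\omega u}+{\rm h.c.}$, where the retarded time is $u=-(\bar u+\bar n)\cdot\bar z=-\cos\theta/\alpha$. The normal-ordered square of its $u$-derivative gives (cf.\ eq.~(4.6) of ref.~\cite{Ng26})
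\begin{align}
\frac{dP}{d\Omega}=\frac{1}{32\pi^4}\sum_\lambda{\rm Re}\int_0^\infty\!\!\int_0^\infty\! d\omega\,d\omega'\,\omega\omega'
\Big[&\langle a_\lambda^\dagger(\omega')a_\lambda(\omega)\rangle e^{-i(\omega-\omega')u}\nonumber\\
&+\langle a_\lambda(\omega')a_\lambda(\omega)\rangle e^{-i(\omega+\omega')u}\Big].\label{flux}
\end{align}
The incoming state contains one electron and no photons. With $J_\lambda(\omega)=\int d^4x\,e^{-iK\cdot x}\epsilon_\lambda\cdot j$, the Dyson series gives, at order $q^2$ with $\alpha$ fixed,
\begin{align}
\langle a_\lambda^\dagger(\omega')a_\lambda(\omega)\rangle&=\langle J_\lambda^\dagger(\omega')J_\lambda(\omega)\rangle,\label{ada}\\
\langle a_\lambda(\omega')a_\lambda(\omega)\rangle&=-\langle{\rm T}J_\lambda(\omega')J_\lambda(\omega)\rangle-2iq^2\int d^4x\,e^{-i(K+K')\cdot x}\langle\phi^\dagger\phi\rangle.\label{aa}
\end{align}
The right-hand sides are expectation values in the incoming state. Spacetime integrals are understood as distributions in the photon momenta, that is, with adiabatic switching. We subtract the value of (\ref{flux}) in the absence of the electron, which removes the radiation of the unstable vacuum itself \cite{AGG26}. The mean vacuum current is longitudinal and uniform in the transverse plane, so it does not contribute.

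\subsection{Wavepackets in a uniform electric field}
\label{SecModes}

Let $U=t-x^1$, $V=t+x^1$ and $\pi_\pm=\pi^0\pm\pi^1$, so that $[\pi_+,\pi_-]=-2i\alpha$. The operators
\begin{equation}
\hat U=U+\frac{\pi_-}{\alpha},\qquad \hat V=V-\frac{\pi_+}{\alpha},\qquad[\hat U,\hat V]=\frac{2i}{\alpha},\label{centre}
\end{equation}
commute with $\pi_\pm$ and are conserved. Classically they locate the two asymptotes of the hyperbolic worldline. Both vanish for $\bar z$.

In the gauge $\bar A^0=\bar A^1=-{\cal E}V/2$ we have $\pi_+=2i\partial_U+\alpha V$ and $\pi_-=2i\partial_V$. The modes with $\hat V=v$ and transverse momentum $\p$ are
\begin{equation}
\sqrt{\frac{\alpha}{16\pi^3}}\;e^{i\alpha vU/2+i\p\cdot{\bf x}_\perp}f(s),\qquad s=\alpha(V-v).\label{modes}
\end{equation}
On $f$, $\pi_+=s$ and $\pi_-=2i\alpha\partial_s$. The Klein--Gordon equation becomes
\begin{equation}
i\big(s\partial_s+\tfrac12\big)f=\nu f,\qquad \nu=\frac{1+\p^2}{2\alpha}.\label{KG}
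\end{equation}
The in-modes of the electron and of its antiparticle are, respectively \cite{NN76},
\begin{equation}
f_\nu=\sqrt{1+n}\;\Theta(s)\,s^{-1/2-i\nu},\qquad g_\nu=\sqrt n\,(s+i0)^{-1/2-i\nu},\qquad n=e^{-2\pi\nu}.\label{fg}
\end{equation}

To check (\ref{fg}), note that incoming electrons have $\pi_-\to+\infty$ and incoming antiparticles have $\pi_+\to-\infty$. The function $f_\nu$ vanishes at $\pi_+<0$. The function $g_\nu$ is analytic in the upper half-plane and so has no component with $\pi_->0$. The charge of (\ref{modes}) on a plane of constant $V$ is $s|f|^2$ times delta functions, and $s|g_\nu|^2=-1$ at $s<0$. Finally, the Fourier transform of $\Theta(s)s^{-1/2-i\nu}$ has the fraction $e^{\pi\nu}/(2\cosh\pi\nu)=1/(1+n)$ of its weight at $\pi_->0$, so $f_\nu$ has incoming charge $+1$.

A wavepacket is a superposition of the electron modes with a normalized amplitude $\psi(v,\p)$. We write $|\psi(\p)\rangle$ for its value in $L^2(dv)$, on which $\hat V=v$ and $\hat U=(2i/\alpha)\partial_v$. Mixed states follow by linearity. We abbreviate
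\begin{equation}
\p_k=\p-k\e,\qquad \nu_k=\frac{1+\p_k^2}{2\alpha},\qquad n_k=e^{-2\pi\nu_k}.
\end{equation}

\subsection{One-photon contribution}

For $0<\theta<\pi$ the photon momentum can be written as
\begin{equation}
K^\mu=k(\cosh y,\sinh y,\e),\qquad k=\omega\sin\theta,\qquad y=\alpha\tau+\ln\cot\frac\theta2.\label{rapidity}
\end{equation}
Off the axis we label photons by $k$. Up to gauge terms the polarizations are $\epsilon_\parallel=(\sinh y,\cosh y,{\bf 0})$ and $\epsilon_\perp=(0,0,\e')$, with $\e'\perp\e$. By (\ref{centre}), the emission vertex is a product of three commuting factors,
\begin{gather}
e^{-iK\cdot x}=e^{ikX_y}\,e^{ik\pi_\parallel/\alpha}\,e^{-ik\e\cdot{\bf x}_\perp},\\
X_y=\tfrac12\big(e^y\hat U+e^{-y}\hat V\big),\qquad \pi_\parallel=\epsilon_\parallel\cdot\pi=\tfrac12\big(e^{-y}\pi_+-e^y\pi_-\big).
\end{gather}
The first factor acts on $|\psi(\p)\rangle$ and the third sends $\p$ to $\p_k$. The second acts as
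\begin{equation}
e^{ik\pi_\parallel/\alpha}f(s)=e^{ik(e^{-y}s+k/2)/2\alpha}f(s+ke^y).
\end{equation}
After the rescaling $s\to e^ys$, its matrix element from $s^{-1/2-i\nu}$ to $\Theta(s)s^{-1/2-i\nu'}$ is $e^{iy(\nu'-\nu)}W$, where
\begin{align}
W(\nu',\nu;k)&=\int_0^\infty ds\,s^{-1/2+i\nu'}(s+k)^{-1/2-i\nu}e^{ik(s+k/2)/2\alpha}\label{W}\\
&=\Gamma\big(\tfrac12+i\nu'\big)\,k^{i(\nu'-\nu)}e^{ik^2/4\alpha}\,\Psi\Big(\tfrac12+i\nu',\,1+i(\nu'-\nu);\,-\frac{ik^2}{2\alpha}\Big)\nonumber
\end{align}
and $\Psi$ is Tricomi's function. This is the spinless form of the known emission amplitude \cite{Ni71,He22}. An insertion of $k\,\epsilon_\lambda\cdot\pi/\alpha$ is produced by $D_\parallel=-ik\partial_k$, taken at fixed $\nu$ and $\nu'$, or by $D_\perp=k\,\p\cdot\e'/\alpha$. We define
\begin{equation}
w_\lambda(\p,k)=(D_\lambda W)(\nu_k,\nu_0;k).
\end{equation}

Since $d^4x=dU\,ds\,d^2x_\perp/2\alpha$, the matrix element of $kJ_\lambda$ from an electron mode at $\p$ to one at $\p_k$ is
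\begin{equation}
q\sqrt{(1+n_0)(1+n_k)}\;w_\lambda(\p,k)\,e^{iy(\nu_k-\nu_0)}e^{ikX_y}.\label{Jff}
\end{equation}
The current can also create a pair. That matrix element has $g_{\nu_0}$ in place of $f_{\nu_0}$. Only positive arguments occur in (\ref{W}), so it equals (\ref{Jff}) with $1+n_0$ replaced by $n_0$. After the vacuum subtraction, pair creation contributes to (\ref{ada}) only through the Bose exchange term, in which the created electron is projected on $\psi$.

Both processes depend on the state only through the overlap
\begin{equation}
{\cal C}(\p,\ell)=e^{i\ell\cot\theta/\alpha}\,e^{iy(\nu_\ell-\nu_0)}\,\langle\psi(\p_\ell)|e^{i\ell X_y}|\psi(\p)\rangle.\label{C}
\end{equation}
Indeed, multiplying the matrix elements and writing $\beta=\sqrt{(1+n_0)(1+n_\ell)}$, we get
\begin{equation}
k(k+\ell)\sum_\lambda\langle a^\dagger_\lambda(k)a_\lambda(k+\ell)\rangle\,e^{i\ell\cot\theta/\alpha}=q^2\int d^2p\;\beta\,{\cal C}(\p,\ell)\,{\cal N}(\p;k,\ell),\label{one}
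\end{equation}
where
\begin{align}
{\cal N}(\p;k,\ell)=\sum_\lambda\Big[&(1+n_{k+\ell})\,w_\lambda^*(\p_\ell,k)\,w_\lambda(\p,k+\ell)\nonumber\\
&+n_{-k}\,w_\lambda^*(\p_{-k},k)\,w_\lambda(\p_{-k},k+\ell)\Big].\label{N}
\end{align}

\subsection{Two-photon contribution}

In the time-ordered product in (\ref{aa}), the wavepacket enters at a vertex $x$ and leaves at a vertex $x'$. The vertices are joined by the in-vacuum propagator, which we split as
\begin{equation}
\langle0|{\rm T}\phi(x')\phi^\dagger(x)|0\rangle=\langle0|\phi(x')\phi^\dagger(x)|0\rangle-\Theta(t-t')\,[\phi(x'),\phi^\dagger(x)].\label{split}
\end{equation}
The first term is a sum over electron modes and gives a product of two amplitudes (\ref{Jff}).

The second term is proportional to the advanced Green function. By causality it vanishes for $V<V'$, and the step function equals one on its support for $V>V'$. The mode leaving at $x'$ is supported at $s>0$, so the intermediate line has $\pi_+\ge k'e^y>0$ there. In that region the first-order equation (\ref{KG}) is regular, and its Green function has only a jump at $V=V'$. We may therefore replace $\Theta(t-t')$ by $\Theta(V-V')$. Both ends of the intermediate line then have $s>0$, and the commutator, built from $ff^*-gg^*$, has weight $(1+n)-n=1$.

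After the same rescaling as before, and with $\ell=k+k'$, the second term leads to the integral
\begin{align}
Y={}&\int_0^\infty ds\,s^{-1/2+i\nu_\ell}(s+k')^{-1/2-i\nu_k}e^{ik'(s+k'/2)/2\alpha}\nonumber\\
&\times\int_{s+k'}^\infty ds'\,s'^{-1/2+i\nu_k}(s'+k)^{-1/2-i\nu_0}e^{ik(s'+k/2)/2\alpha}.\label{Y}
\end{align}
The contact term in (\ref{aa}) is a single vertex of momentum $K+K'$, and is given by $W$. Collecting the three pieces,
\begin{equation}
kk'\sum_\lambda\langle a_\lambda(k')a_\lambda(k)\rangle\,e^{i\ell\cot\theta/\alpha}=-q^2\!\int\! d^2p\;\beta\,{\cal C}(\p,\ell)\big[{\cal B}(\p;k,k')+{\cal B}(\p;k',k)\big],\label{two}
\end{equation}
with
\begin{equation}
{\cal B}(\p;k,k')=\sum_\lambda\Big[(1+n_k)\,w_\lambda(\p_k,k')\,w_\lambda(\p,k)-D_\lambda D'_\lambda Y\Big]+\frac{ikk'}{\alpha}W(\nu_\ell,\nu_0;\ell).\label{B}
\end{equation}
Here $D'_\lambda$ is $D_\lambda$ with $k'$ in place of $k$, and all the $\nu$'s are held fixed under differentiation.

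\section{Resummed radiation of uniformly accelerated electrons}
\label{SecResum}

We insert (\ref{one}) and (\ref{two}) into (\ref{flux}) and use $\omega\,d\omega=k\,dk/\sin^2\theta$. In the first term of (\ref{flux}) the regions $\omega>\omega'$ and $\omega<\omega'$ are complex conjugates. For $0<\theta<\pi$ the result is
\begin{equation}
\frac{dP}{d\Omega}=\frac{q^2}{16\pi^4\sin^4\theta}\,{\rm Re}\int d^2p\int_0^\infty d\ell\;\T(\p,\ell)\,{\cal C}(\p,\ell),\label{master}
\end{equation}
where
\begin{equation}
\T(\p,\ell)=\beta\left[\int_0^\infty dk\,{\cal N}(\p;k,\ell)-\int_0^\ell dk\,{\cal B}(\p;k,\ell-k)\right].\label{T}
\end{equation}
The kernel $\T$ does not depend on $\tau$, on $\theta$, or on the state. Its value at $\ell=0$ is
\begin{equation}
\T_0(\p)=(1+n_0)\sum_\lambda\int_0^\infty dk\Big[(1+n_k)|w_\lambda(\p,k)|^2+n_{-k}|w_\lambda(\p_{-k},k)|^2\Big].\label{T0}
\end{equation}
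This is strictly positive, since the small-argument behavior of $\Psi$ gives $w_\parallel\to2i$ as $k\to0$.

In appendix~\ref{ApxBounds} we show that the integrals in (\ref{T}) converge absolutely and that, with $L(\ell)=1+|\ln\ell|$,
\begin{equation}
\T_0(\p)\le C(1+|\p|)^N,\qquad|\T(\p,\ell)-\T_0(\p)|\le C(1+|\p|+\ell)^N\,\ell\,L(\ell)^N.\label{Tbound}
\end{equation}
Here and below $C$ and $N$ are finite constants that may change from line to line, and $C$ may depend on $\alpha$.

\subsection{Absence of secular growth}

The operator $e^{i\ell X_y}$ is unitary, so $|{\cal C}|\le\|\psi(\p_\ell)\|\,\|\psi(\p)\|$. Since $\ell\le|\p|+|\p_\ell|$, (\ref{Tbound}) implies $|\T|\le C(1+|\p|)^N(1+|\p_\ell|)^N$. The integral in (\ref{master}) is thus at most
\[
C\int d(\p\cdot\e')\left[\int d(\p\cdot\e)\,(1+|\p|)^N\|\psi(\p)\|\right]^2 .
\]
The Cauchy--Schwarz inequality now gives
\begin{equation}
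\left|\frac{dP}{d\Omega}\right|\le\frac{Cq^2}{\sin^4\theta}\,\big\langle(1+|\p|)^{2N+2}\big\rangle\qquad\text{for all }\tau.\label{bound}
\end{equation}
Only one moment of the transverse momentum has to be finite. The longitudinal state is arbitrary.

Under the same assumption, $dP/d\Omega\to0$ as $\tau\to\infty$ at every fixed $0<\theta<\pi$. To see this, recall that $\langle\chi'|e^{i(\xi\hat U+\zeta\hat V)}|\chi\rangle\to0$ as $(\xi,\zeta)\to\infty$. This is immediate for Schwartz functions $\chi,\chi'$ and extends to $L^2$ by density. Hence ${\cal C}\to0$ for every $\ell>0$, and dominated convergence applies.

The secular terms arise only when $e^{i\ell X_y}$ is expanded in powers of the deviations. Its $j$-th term contains $(e^{y}\hat U)^j\propto e^{j\alpha\tau}$, and ref.~\cite{LH26} retains $j\le2$.

\subsection{Late-time behavior}

Now let $\psi(v,\p)$ be a Schwartz function. Let $\rho_U(u,\p)$ be the joint probability density of $\hat U$ and $\p$, and $\rho_V$ that of $\hat V$ and $\p$. We claim that, uniformly in $\tau$, $\theta$ and $\varphi$,
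\begin{equation}
\frac{dP}{d\Omega}=\frac{q^2e^{-|y|}}{8\pi^3\sin^4\theta}\left[\int d^2p\;\T_0(\p)\,\rho(u_*,\p)+O\Big((1+|y|)^Ne^{-|y|}\Big)\right].\label{uniform}
\end{equation}
Here $u_*=-2e^{-|y|}\cot\theta/\alpha$, with $\rho=\rho_U$ for $y\ge0$ and $\rho=\rho_V$ for $y<0$.

For $y\ge0$, put $h=e^{-y}$ and $\ell=2h\xi$. Then
\begin{equation}
{\cal C}=e^{-i\xi u_*}\,e^{iy\ell(\ell-2\p\cdot\e)/2\alpha}\,{\cal A}(\p,2h\xi;\xi,h^2\xi),
\end{equation}
where ${\cal A}(\p,\ell;\xi,\zeta)=\langle\psi(\p_\ell)|e^{i(\xi\hat U+\zeta\hat V)}|\psi(\p)\rangle$. This is a Fourier transform in $v$ of a product of two shifted copies of $\psi$, so it is a Schwartz function of all its arguments. By the mean value theorem, for every $M$,
\begin{equation}
\big|{\cal C}-e^{-i\xi u_*}{\cal A}(\p,0;\xi,0)\big|\le C_M\,(1+y)\,h\,(1+|\p|+\xi)^{-M}.
\end{equation}
Together with (\ref{Tbound}), this allows us to replace $\T{\cal C}$ by $\T_0\,e^{-i\xi u_*}{\cal A}(\p,0;\xi,0)$ in the integral over $\p$ and $\xi$, with an error $O((1+y)^Nh)$. Finally,
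\begin{equation}
{\rm Re}\int_0^\infty d\xi\,\langle\psi(\p)|e^{i\xi(\hat U-u_*)}|\psi(\p)\rangle=\pi\rho_U(u_*,\p).
\end{equation}
With $d\ell=2h\,d\xi$ this proves (\ref{uniform}). For $y<0$ one exchanges $\hat U$ and $\hat V$.

At fixed $0<\theta<\pi$ and $\tau\to\infty$, (\ref{uniform}) reads
\begin{equation}
\frac{dP}{d\Omega}=\frac{q^2\,e^{-\alpha\tau}}{8\pi^3\sin^3\theta\,(1+\cos\theta)}\int d^2p\;\T_0(\p)\,\rho_U(0,\p)+O\big(\tau^Ne^{-2\alpha\tau}\big).\label{late}
\end{equation}
The rate $e^{-\alpha\tau}$ and the dependence on $\theta$ receive no quantum correction at any field strength. The coefficient is positive whenever the density of $\hat U$ does not vanish at the horizon $U=0$ of the reference worldline.

\subsection{Gaussian wavepackets}

To linear order, the longitudinal deviations $\hat z^1$, $\hat p_1$ of ref.~\cite{LH26} at $t=0$ are related to our variables by $\hat U=-\hat z^1-\hat p_1/\alpha$ and $\hat V=\hat z^1-\hat p_1/\alpha$. Consider a centered Gaussian state of these variables, multiplied by a transverse wavefunction proportional to $e^{-\sigma_\perp^2\p^2}$. Shifting $\p\to\p+\ell\e/2$ in (\ref{master}) gives the resummed power at all times,
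\begin{equation}
\frac{dP}{d\Omega}=\frac{q^2}{16\pi^4\sin^4\theta}{\rm Re}\!\int_0^\infty\!\! d\ell\,e^{-\ell^2(\sigma_\perp^2+\langle X_y^2\rangle)/2}\Big\langle\T\big(\p+\tfrac\ell2\e,\ell\big)e^{i\ell(\cot\theta-y\,\p\cdot\e)/\alpha}\Big\rangle,
\end{equation}
where the last bracket is the average over the transverse momentum distribution.

The classical model of ref.~\cite{LH26} is a limit of (\ref{master}). Let $\alpha\to0$ at fixed $x=k/\alpha$, and neglect the transverse deviations. Then $W\to2K_0(x)$ and $w_\parallel\to2ixK_1(x)$ (appendix~\ref{ApxWeak}). The two orderings of $Y$ add up to a product of $W$'s, and the contact term drops out. Thus $\T$ becomes half the convolution in $k$ of $2|x|K_1(|x|)$ with itself. Since $\int dk\,2|x|K_1(|x|)e^{ikz}=2\pi\alpha(1+\alpha^2z^2)^{-3/2}$,
\begin{equation}
\frac{dP}{d\Omega}\to\frac{q^2\alpha^2}{16\pi^2\sin^4\theta}\Big\langle\big[1+(\cot\theta+\alpha X_y)^2\big]^{-3}\Big\rangle .
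\end{equation}
For a longitudinal shift $\Delta$ we have $X_y=-\Delta\sinh y$, and this is the ensemble formula in appendix A of ref.~\cite{LH26}. Its term of order $X_y^2$ is the Larmor power times $3\alpha^2\sin^2\theta\,(8\cos^2\theta-1)\langle X_y^2\rangle$, which is the secular term found there.

For weak fields and small transverse momenta we can insert (\ref{T0weak}) into (\ref{late}). With $\sigma_U^2=\langle\hat U^2\rangle$, and in SI units,
\begin{equation}
\frac{dP}{d\Omega}\simeq\frac{3\mu_0q^2c^2\alpha}{64\pi\sqrt{2\pi}\,\sigma_U}\,\frac{e^{-\alpha\tau}}{\sin^3\theta\,(1+\cos\theta)}\left[1-\frac{15\pi}{32}\frac{\hbar\alpha}{mc^2}+\cdots\right].
\end{equation}
The omitted terms are of order $(\hbar\alpha/mc^2)^2$ and $\langle\p^2\rangle/m^2c^2$. The TEM values used in ref.~\cite{LH26} are $\alpha\approx2.9\times10^8\,{\rm s}^{-1}$ and $\sigma_U\approx1.7\,\mu$m. The decay then sets in near $\tau=\alpha^{-1}\ln(c/\alpha\sigma_U)\approx46$ ns, where the second-order result breaks down.

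\section{Quantum radiation in the blind spots}
\label{SecBlind}

\subsection{Singularity near the axis}

Because (\ref{uniform}) is uniform, it also describes the limit $\theta\to0$ at fixed $\tau$:
\begin{equation}
\frac{dP}{d\Omega}=\frac{q^2e^{-\alpha\tau}}{16\pi^3\theta^3}\int d^2p\;\T_0(\p)\,\rho_U\Big(-\frac{e^{-\alpha\tau}}{\alpha},\p\Big)+O\big(\theta^{-2}|\ln\theta|^N\big).\label{caustic}
\end{equation}
Near $\theta=\pi$ one replaces $\theta$ by $\pi-\theta$, $e^{-\alpha\tau}$ by $e^{\alpha\tau}$, and the density by $\rho_V(e^{\alpha\tau}/\alpha,\p)$. For a Gaussian state these densities are positive everywhere, so the angular integral of the power diverges at every $\tau$. Recoil therefore does not remove the divergence of the classical ensemble. It comes from the part of the wavepacket whose asymptote lies in the observer's null plane.

If instead ${\cal E}(t)$ is smooth and vanishes outside a finite interval, the power of a Schwartz wavepacket is bounded uniformly in time and direction, the axis included. It also tends to zero at late times. We show this in appendix~\ref{ApxFinite}.

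\subsection{Exact flux on the axis}

At $\theta=0$ we work in the observer's rest frame, where $e^{-iK\cdot x}=e^{i\omega U}$ and both polarizations lie in the transverse plane. Let $\phi_\psi$ be the Klein--Gordon wavefunction of the packet, and define
\begin{equation}
{\cal S}(U)=\int dV\,d^2x_\perp\,|\phi_\psi|^2,\qquad\tilde{\cal S}(\ell)=\int dU\,e^{i\ell U}{\cal S}(U).
\end{equation}
The contact term in (\ref{aa}), summed over polarizations, is $-2iq^2\tilde{\cal S}(\omega+\omega')$. Using $\int_0^\ell\omega(\ell-\omega)\,d\omega=\ell^3/6$, its contribution to (\ref{flux}) is
\begin{equation}
\frac{q^2}{96\pi^4}\,{\rm Re}\int_0^\infty d\ell\,(-i\ell^3)\,\tilde{\cal S}(\ell)e^{-i\ell u}=-\frac{q^2}{96\pi^3}\,{\cal S}'''(u).\label{contact}
\end{equation}
This holds in any longitudinal field ${\cal E}(t,x^1)$. The other terms in (\ref{flux}) contain two transverse currents and so carry a factor $\p^2$.

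Those terms can be evaluated exactly for any profile $q{\cal E}=\alpha(U)$, of either sign. We use the light-front solutions of such fields \cite{TTW00}. In a gauge that depends only on $U$,
\begin{equation}
\pi_-(U)=2i\partial_V-\int^U\alpha(U')\,dU',
\end{equation}
and the modes are eigenfunctions of $\partial_V$ and $\p$ with squared modulus proportional to $1/\pi_-(U)$. A mode whose $\pi_-$ stays positive is a pure electron mode, and the on-axis vertices do not change its labels.

Assume that $\pi_-(U)$ has a positive lower bound on the support of $\psi$ for all $U\le u$. The flux at $u$ depends only on the causal past $U\le u$. We may therefore switch the field off just afterwards, so that $\pi_-$ stays positive forever. Then ${\cal S}=\langle1/\pi_-\rangle$ and
\begin{equation}
J_\lambda(\omega)=\int dU\,e^{i\omega U}{\cal J}_\lambda(U),\qquad{\cal J}_\lambda(U)=\frac{q\,p_\lambda}{\pi_-(U)}.
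\end{equation}
The operators ${\cal J}_\lambda(U)$ commute with each other, so the time ordering in (\ref{aa}) has no effect. The two current terms in (\ref{flux}) then combine into $\sum_\lambda\langle{\cal J}'_\lambda(u)^2\rangle/16\pi^2$. Adding (\ref{contact}),
\begin{equation}
\frac{dP}{d\Omega}\bigg|_{\theta=0}=\frac{q^2}{16\pi^2}\left\langle\p^2\Big(\partial_u\frac1{\pi_-}\Big)^2-\frac1{6\pi}\,\partial_u^3\frac1{\pi_-}\right\rangle.\label{axis}
\end{equation}

In a constant field, section~\ref{SecModes} shows that the modes with $\pi_->0$ are precisely the normalized incoming electrons. In the observer's frame $\partial_u\pi_-=-\alpha$, and (\ref{centre}) gives $\pi_-=1+\alpha e^{\alpha\tau}\hat U$ on the observer's null plane. Restoring units, with the Unruh temperature $k_BT_U=\hbar\alpha/2\pi$,
\begin{equation}
\frac{dP}{d\Omega}\bigg|_{\theta=0}=\frac{\mu_0q^2\alpha^2}{8\pi^2mc}\left\langle\frac{\p^2/2m-k_BT_U}{\big(1+\alpha e^{\alpha\tau}\hat U/c\big)^4}\right\rangle.\label{forward}
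\end{equation}
This holds for every state with finite $\langle\p^2\rangle$ on whose support $1+\alpha e^{\alpha\tau}\hat U/c$ has a positive lower bound. It has no corrections in $\hbar\alpha/mc^2$. For a Gaussian, the far tail responsible for (\ref{caustic}) must be cut off.

\subsection{How much of it is the Unruh effect?}

With the denominator set to one, the two terms of (\ref{forward}) equal the $\theta=0$ values of the wavepacket part and the long-time vacuum part in section 4.2 of ref.~\cite{LH26}. The flux vanishes when the mean transverse kinetic energy has the equipartition value $k_BT_U$, provided it is uncorrelated with $\hat U$. Iso, Yamamoto and Zhang \cite{IYZ11} found such a forward cancellation for a thermalized particle in a linearized model. Equation~(\ref{forward}) shows that it requires neither a thermal state nor linearization.

For a transverse Gaussian of minimal uncertainty, $\langle\p^2\rangle/2m=\hbar^2/4m\sigma_\perp^2$. The vacuum term dominates, and the forward flux is negative, when
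\begin{equation}
\sigma_\perp>\sqrt{\frac{\pi\hbar}{2m\alpha}}.
\end{equation}
In the TEM field the threshold is $0.8\,\mu$m. The dominance of the wavepacket term in ref.~\cite{LH26} thus reflects the width $\sigma_\perp=5$ nm used there. The vacuum term is nevertheless only about $6\times10^{-34}$ W per steradian.

By (\ref{contact}), the vacuum term is a total derivative and carries no net energy over a complete pulse. It arises from interference between the vacuum and a photon pair, like the negative flux of a moving mirror \cite{FD76} and that in ref.~\cite{Ng26}. It contributes no photon counts at order $q^2$.

In the backward direction, for a field switched on at a finite value of $V$, the mirror image of (\ref{axis}) gives $\p^2/2m+k_BT_U$ in the numerator. Ref.~\cite{LH26} has the opposite sign of $k_BT_U$ there at long times. To linear order, the difference is accounted for by its sudden preparation at a retarded time $u_0$. Taking the kinetic momentum to be uncorrelated with the field at $u_0$ replaces $p_\lambda$ by $p_\lambda+qA_\lambda(u_0)$. The symmetrized vacuum correlator of $rA_\lambda(u)$ with $A_\lambda(u_0)$ is $-1/[8\pi^2(u-u_0)]$, so the flux gains the term $q^2{\cal S}'(u)/[8\pi^3(u-u_0)^2]$. At $\theta=0$ this is $q^2\alpha^3/[8\pi^3(e^{\alpha\tau}-1)^2]$, the transient of ref.~\cite{LH26}. At $\theta=\pi$ it tends to $-q^2\alpha^3/8\pi^3$, which reverses the sign of the vacuum term.

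\section{Summary}
\label{SecSum}

We have obtained the angular power of a single-electron wavepacket in a uniform electric field to all orders in the worldline deviations. Off the axis it is bounded for all times and tends to zero. For Schwartz wavepackets it obeys the law (\ref{late}), with a coefficient that is exact in the field strength. This proves, at order $q^2$, the late-time behavior conjectured in ref.~\cite{LH26}. On the axis we found the closed formula (\ref{forward}).

Three remarks delimit these results.

First, the decay does not mean that the electron stops radiating. The observers follow the reference worldline, and in their frame the spread of $\hat U$ is magnified by $e^{\alpha\tau}$. The radiation is therefore distributed over an exponentially growing range of retarded times.

Second, our incoming state is prepared adiabatically. The cutoff-dependent transients caused by the sudden switching in ref.~\cite{LH26} are absent.

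Finally, we have not estimated terms of order $q^4$. These include radiation damping, whose time scale in the TEM field is about $10^6$ s. Spin and the depletion of the external field by pair creation are also left out.

\appendix

\section{Estimates for the kernel}
\label{ApxBounds}

\subsection{One- and two-photon integrals}

In (\ref{W}), rotate the contour to $s=re^{i\delta}$ with $\delta=1/(1+\nu)$. Jordan's lemma allows this. On the ray, $0\le\arg(s+k)\le\delta$, so
\begin{equation}
|s^{i\nu'}(s+k)^{-i\nu}|\le e^{1-\delta\nu'},\qquad|s+k|\ge\frac{r+k}2,\qquad|e^{iks/2\alpha}|\le e^{-\delta kr/4\alpha}.
\end{equation}
The operators $\partial_\nu$, $\partial_{\nu'}$ and $k\partial_k$ multiply the integrand by
\[
-i\ln(s+k),\qquad i\ln s,\qquad-\frac{(\frac12+i\nu)k}{s+k}+\frac{ik(s+k)}{2\alpha},
\]
and further derivatives give factors of the same kinds. Powers of $kr$ are absorbed by half of the exponential, at the cost of powers of $1/\delta$. With $r=kt$, what remains has the form
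\[
\int_0^\infty\frac{dt\,\big(L(k)+|\ln t|\big)^j}{\sqrt{t(1+t)}}\,e^{-\delta k^2t/8\alpha}\le C\big(L(k)+|\ln\delta|\big)^{j+1}.
\]
Hence, for any fixed numbers of derivatives,
\begin{equation}
\big|\partial_\nu^i\partial_{\nu'}^j(k\partial_k)^lW\big|\le C(1+\nu+k)^NL(k)^Ne^{-\nu'/(1+\nu)}.\label{Wbound}
\end{equation}
From $\p_k^2\ge k^2/2-\p^2$ we have $\nu_k\ge k^2/4\alpha-\nu_0$. The chain rule then gives
\begin{equation}
|w_\lambda|+|\nabla_\p w_\lambda|+\Big|k\frac{dw_\lambda}{dk}\Big|\le C(1+|\p|+k)^NL(k)^N\exp\Big[-\frac{k^2}{4\alpha(1+\nu_0)}\Big].\label{wbound}
\end{equation}

In (\ref{Y}), put $s=re^{i\delta}$ and $s'=s+k'+r'e^{i\delta}$, now with $\delta=1/(1+\nu_0+\nu_k)$. The four bases $s$, $s+k'$, $s'$ and $s'+k$ have arguments in $[0,\delta]$, so the product of their imaginary powers has modulus at most $e$. The exponentials are bounded by $e^{-\delta[k'r+k(r+r')]/4\alpha}$. At fixed $r$ and $r'$, the operators $k\partial_k$ and $k'\partial_{k'}$ bring factors bounded by $C[1+\nu_0+\nu_k+\ell^2+k'r+k(r+r')]$. These are absorbed as before. We are left with
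\[
\int_0^\infty\frac{dr\,e^{-\delta k'r/8\alpha}}{\sqrt{r(r+k')}}\int_0^\infty\frac{dr'\,e^{-\delta kr'/8\alpha}}{r'+k'}\le C\big(L(k)+L(k')+|\ln\delta|\big)^2 .
\]
Together with (\ref{Wbound}) and (\ref{wbound}), this shows that
\begin{equation}
|{\cal B}(\p;k,k')|\le C(1+|\p|+\ell)^NL(k)^NL(k')^N.\label{Bbound}
\end{equation}

\subsection{Frequency integrals}

By (\ref{Bbound}), the second integral in (\ref{T}) is at most $C(1+|\p|+\ell)^N\ell L(\ell)^N$.

The first term of ${\cal N}$ has Gaussian decay in $k$ by (\ref{wbound}), with a width at most linear in $1+|\p|$. The second term has Gaussian decay about $k=-\p\cdot\e$ because of the factor $n_{-k}$. Both are at worst logarithmic at $k=0$. Hence $\int dk\,|{\cal N}|$ is polynomially bounded in $\p$ and $\ell$. This gives the first inequality in (\ref{Tbound}), and the second for $\ell\ge1$.

For $\ell<1$ we integrate the derivative bounds in (\ref{wbound}). The difference ${\cal N}(\p;k,\ell)-{\cal N}(\p;k,0)$ then obeys a bound of the same form as ${\cal N}$, with the extra factor $\ell+\ln(1+\ell/k)$. For $k\ge1$ this factor is at most $2\ell$, and
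\[
\int_0^1dk\,L(k)^N\ln(1+\ell/k)\le C\ell L(\ell)^{N+1}.
\]
Since $\beta$ and $\partial_\ell\beta$ are bounded, (\ref{Tbound}) follows.

\subsection{Acceleration of finite duration}
\label{ApxFinite}

Let ${\cal E}(t)$ be smooth with compact support. The observers' rapidities are then bounded, so it suffices to work in the laboratory frame. In the temporal gauge the in-modes are $e^{i{\bf P}\cdot{\bf x}}\chi_{\bf P}(t)$, where $\ddot\chi+\Omega^2\chi=0$, $\Omega^2=1+|\boldsymbol\pi(t)|^2$, and $\boldsymbol\pi(t)$ is the kinetic momentum. The one-photon amplitudes are
\[
2q\int dt\,e^{i\omega t}\,\boldsymbol\epsilon\cdot\boldsymbol\pi\;\chi^*_{{\bf P}-{\bf K}}\chi_{\bf P},\qquad 2q\int dt\,e^{i\omega t}\,\boldsymbol\epsilon\cdot\boldsymbol\pi\;\chi^*_{{\bf P}+{\bf K}}\chi^*_{\bf P}.
\]
The $\chi$'s and their time derivatives are polynomially bounded in momentum. Before and after the pulse they are combinations of $e^{\pm i\Omega t}$. The integrals over these two half-lines give denominators which satisfy
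\begin{equation}
|\omega\pm\Omega\pm\Omega'|\ge\frac{\omega}{C(1+|{\bf P}|+\omega)^2},\label{denom}
\end{equation}
because $|\nabla_{\boldsymbol\pi}\Omega|\le1-1/2\Omega^2$ and $\Omega-|\boldsymbol\pi|\ge1/2\Omega$. Thus $\omega$ times either amplitude is polynomially bounded.

For $\omega\gg1+|{\bf P}|$, a WKB approximation of sufficiently high order represents $\chi^*_{{\bf P}\mp{\bf K}}$ with an error smaller than any given power of $1/\omega$. Its phase combines with $e^{i\omega t}$ into one with derivative $\omega+\Omega'\ge\omega$. Repeated integration by parts, with (\ref{denom}) for the remainders, shows that both amplitudes fall faster than any power of $\omega$. The coefficients are polynomial in ${\bf P}$.

For the two-photon term we use (\ref{split}). Its first part factorizes. In the second part, the commutator is the free one when both times lie on the same outer half-line. That region gives one denominator (\ref{denom}) with frequency $\omega$ or $\omega'$, and one with $\omega+\omega'$. The other regions give at most one denominator for each photon, and the contact term gives one with $\omega+\omega'$. Hence $\omega\omega'$ times the amplitude is polynomially bounded.

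The power in the direction ${\bf n}$ is therefore the real part of
\[
\int d^3P\int_0^\infty d\ell\;e^{-i\ell u}\,\psi^*({\bf P}-\ell{\bf n})\,\psi({\bf P})\,\tilde\T({\bf P},\ell;{\bf n}),
\]
with a kernel $\tilde\T$ that is polynomially bounded uniformly in ${\bf n}$. For Schwartz $\psi$ this is bounded in $u$ and ${\bf n}$. It tends to zero as $u\to\infty$ by the Riemann--Lebesgue lemma.

\section{Weak-field expansion}
\label{ApxWeak}

Rotating (\ref{W}) to $s=ir$ gives
\begin{equation}
W=e^{ik^2/4\alpha}e^{-\pi(\nu'-\nu)/2}\int_0^\infty\frac{dr}r\,r^{i(\nu'-\nu)}\Big(1-\frac{ik}r\Big)^{-1/2-i\nu}e^{-kr/2\alpha}.
\end{equation}
For $\p=0$ and $k=\alpha x$ we have $\nu=1/2\alpha$ and $\nu'-\nu=\alpha x^2/2$. As $\alpha\to0$ the integral tends to $\int dr\,r^{-1}e^{-x(r+1/r)/2}=2K_0(x)$. The relative correction to its integrand is
\[
i\alpha\Big(\frac{x^2}2\ln r+\frac x{2r}-\frac{x^2}{4r^2}\Big)+O(\alpha^2).
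\]
The first-order term is imaginary, and stays so under $k\partial_k$. It does not affect the modulus, and so $|w_\parallel|^2=4x^2K_1(x)^2\,[1-\pi\alpha x^2/2+O(\alpha^2)]$. The $n$'s are exponentially small. Using $\int_0^\infty x^2K_1^2\,dx=3\pi^2/32$ and $\int_0^\infty x^4K_1^2\,dx=45\pi^2/512$, we obtain
\begin{equation}
\T_0({\bf 0})=\frac{3\pi^2\alpha}8\Big[1-\frac{15\pi}{32}\alpha+O(\alpha^2)\Big].\label{T0weak}
\end{equation}

This recoil correction can be compared with the effective theory. Dropping the wavepacket corrections means setting $\p=0$ and keeping only the phase $e^{i\ell\cot\theta/\alpha}$ in ${\cal C}$. Integrating (\ref{master}) over $\cot\theta$ then gives
\begin{equation}
\int_0^\pi d\theta\,\sin^2\theta\,\frac{dP}{d\Omega}=\frac{q^2\alpha\,\T_0({\bf 0})}{16\pi^3}=\frac{3q^2\alpha^2}{128\pi}-\frac{45\,q^2\alpha^3}{4096}+\cdots.\label{sumrule}
\end{equation}
The stationary vacuum part found in section 4.2 of ref.~\cite{LH26} is $-q^2\alpha^3G/64\pi^3$, where, with $\mu=\cos\theta$,
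\begin{align*}
G={}&16-15\mu+6(\pi^2-8)\mu^2+52\mu^3+12(3-\pi^2)\mu^4-37\mu^5+6\pi^2\mu^6\\
&-24\mu(1-\mu^2)(2-3\mu^2)\ln\frac{1+\mu}2-36\mu^2(1-\mu^2)^2\,{\rm Li}_2\Big(\frac{\mu-1}{\mu+1}\Big).
\end{align*}
We symmetrize under $\mu\to-\mu$ and use ${\rm Li}_2(-z)+{\rm Li}_2(-1/z)=-\pi^2/6-\frac12\ln^2z$. The polynomial, logarithmic and dilogarithmic terms then give, in that order,
\begin{equation}
\int_0^\pi d\theta\,\sin^2\theta\;G=\Big(\frac{17\pi}4+\frac{15\pi^3}{64}\Big)-\frac{99\pi}{70}+\Big(\frac{15\pi^3}{32}-\frac{397\pi}{140}\Big)=\frac{45\pi^3}{64}.
\end{equation}
This reproduces the second term of (\ref{sumrule}) exactly. The net energy that the effective theory attributes to vacuum-driven transverse motion is the photon-recoil correction of QED.

\end{document}
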